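\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sec}{\mathscr S}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lm}{Lemma}

\title[Weierstrass sections by determinants]{Weierstrass sections for some truncated parabolic subalgebras, by determinants.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fauquant-Millet proved that the canonical truncation of a parabolic subalgebra has a Weierstrass section for its coadjoint action in nine cases of type B, C or D, where most blocks of the Levi factor have size two. We give a short proof of all nine cases. We write down semi-invariants as determinants, Pfaffians and traces, and we evaluate them on an explicit affine subspace. The argument needs neither adapted pairs nor a comparison of formal characters, and it gives formulae for generators of the algebra of semi-invariants.
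\end{abstract}

\maketitle

\section{Introduction.}

We work over an algebraically closed field $\Bbbk$ of characteristic zero.

\subsection{}
Let $\p$ be a parabolic subalgebra of a simple Lie algebra $\g$. The semi-invariant polynomial functions on $\p^*$ span an algebra $Sy(\p)$, which is also the algebra $Y(\p_\Lambda)$ of invariants of the canonical truncation $\p_\Lambda$ of $\p$. A \emph{Weierstrass section} for the coadjoint action of $\p_\Lambda$ is an affine subspace $\Sec\subset\p_\Lambda^*$ such that restriction $Y(\p_\Lambda)\to\Bbbk[\Sec]$ is an isomorphism. When one exists, $Sy(\p)$ is a polynomial algebra.

\subsection{}
Let $\g$ be of type ${\rm B}_n$, ${\rm C}_n$ or ${\rm D}_n$, with simple roots $\pi=\{\alpha_1,\dots,\alpha_n\}$ numbered as in Bourbaki. A standard parabolic subalgebra is determined by the set $\pi'$ of simple roots of its Levi factor. For $s\ge1$ and $\ell\ge0$ we consider the following ones, the last two in type ${\rm D}_n$ only.
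\[
\begin{array}{lll}
\p_{s,\ell}:&\pi\setminus\pi'=\{\alpha_s,\alpha_{s+2},\dots,\alpha_{s+2\ell}\},&s+2\ell\le n,\\
\p_{\ell}:&\pi\setminus\pi'=\{\alpha_{n-1-2\ell},\dots,\alpha_{n-3},\alpha_{n-1},\alpha_n\},&2\ell\le n-2,\\
\q_{s,\ell}:&\pi\setminus\pi'=\{\alpha_s,\alpha_{s+2},\dots,\alpha_{s+2\ell},\alpha_{n-1},\alpha_n\},&s+2\ell\le n-2.
\end{array}
\]

\subsection{}
The model for Weierstrass sections is Kostant's slice \cite{K}, and the general notion is Popov's \cite{Po}. For truncated parabolic subalgebras they were constructed by Joseph in type A \cite{J5}, and by Fauquant-Millet and Lamprou for maximal parabolic subalgebras \cite{FL,FL1}. The theorem below is the main result of Fauquant-Millet's paper \cite{F2}.

The proof in \cite{F2} builds an adapted pair in each case, by dividing the roots into Heisenberg sets. It then compares the lower bound of \cite{FJ2} for the formal character of $Sy(\p)$ with an upper bound, and concludes by a theorem of Joseph and Shafrir \cite{JS} or by Joseph's improved bound \cite{J6}. The same method has recently been applied to contractions \cite{F3}.

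\subsection{Main result}\label{Main}

\begin{thm}
The coadjoint action of $\p_\Lambda$ has a Weierstrass section in each of the following cases.
\[
\begin{array}{llll}
{\rm(1a)}&\p=\p_{s,\ell},&{\rm B}_n,\ n\ge2,&s\text{ odd},\ \ell\ge1;\\
{\rm(1b)}&\p=\p_{s,\ell},&{\rm D}_n,\ n\ge4,&s\text{ odd},\ \ell\ge1;\\
{\rm(1c)}&\p=\p_{s,1},&{\rm B}_n,\ n\ge4,&s\text{ even};\\
{\rm(1d)}&\p=\p_{s,1},&{\rm D}_n,\ n\ge6,&s\text{ even},\ s\le n-4;\\
{\rm(1e)}&\p=\p_{s,\ell},&{\rm C}_n,\ n\ge3,&\ell\ge1;\\
{\rm(2a)}&\p=\p_{\ell},&{\rm D}_n,\ n\ge4,&n\text{ even};\\
{\rm(2b)}&\p=\p_{0},&{\rm D}_n,\ n\ge5,&n\text{ odd};\\
{\rm(2c)}&\p=\p_{1},&{\rm D}_n,\ n\ge5,&n\text{ odd};\\
{\rm(3)}&\p=\q_{s,\ell},&{\rm D}_n,\ n\ge5,&n\text{ and }s\text{ odd}.
\end{array}
\]
Moreover the polynomial algebra $Sy(\p)$ is generated by the semi-invariants defined in Sect.~\ref{Semi}.
\end{thm}

\subsection{The proof}
An element $X\in\g$ defines two bilinear forms on the natural module, $(Xv,v')$ and $(Xv,Xv')$. They give semi-invariants by simple formulae (Sect.~\ref{Semi}). We choose an affine space of elements $X$ for which the matrices of these forms are nearly tridiagonal, and we read off every coordinate of this space from the semi-invariants. So restriction is surjective. It is then injective by a count of dimensions.

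Besides the equality $Sy(\p)=Y(\p_\Lambda)$, the only result we quote is the value of the transcendence degree of $Sy(\p)$, recalled in \ref{Index} and also used in \cite{F2}. That formula holds for every parabolic subalgebra, including the one in type ${\rm E}_8$ for which $Sy(\p)$ is not polynomial \cite{Y}.

Several ideas come from earlier work. The shape of our sections was suggested by the sets of roots $S$ and $T$ of \cite{F2}. Minors of the characteristic matrix are a classical source of semi-invariants of Borel subalgebras, see \cite{DLNT,GS,Pa}, and the coefficients of the characteristic polynomial are used for parabolic contractions in \cite{PY,Ph}. Lemma \ref{Path} is the usual elimination of a singular Kronecker block from a pencil \cite[Chap.~XII]{G}.

\section{Some definitions.}

\subsection{Canonical truncation.}
The subalgebra $\p_\Lambda$ is the common kernel of the weights of the semi-invariants in $S(\p)=\Bbbk[\p^*]$. By \cite{BGR}, $Sy(\p)$ is equal to $Y(\p_\Lambda):=S(\p_\Lambda)^{\p_\Lambda}$.

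Let $\m$ be the nilpotent radical of $\p$, and $P$ the connected parabolic subgroup with Lie algebra $\p$. The Killing form identifies $\p^*$ with $\g/\m$. We therefore regard a semi-invariant as a polynomial function on $\g$ which is an eigenvector of $P$ and is unchanged by $X\mapsto X+Z$ for $Z\in\m$. Write $d(\p)$ for the transcendence degree of $Sy(\p)$.

\subsection{A criterion.}\label{Crit}

\begin{lm}
Let $\Sec\subset\g$ be an affine subspace of dimension $d(\p)$. If restriction $Sy(\p)\to\Bbbk[\Sec]$ is surjective, then it is bijective, and the image of $\Sec$ in $\p_\Lambda^*$ is a Weierstrass section.
\end{lm}

\begin{proof}
The quotient of a domain by a nonzero prime ideal has smaller transcendence degree, when this degree is finite. So the kernel is zero. If $\overline\Sec$ is the image of $\Sec$ in $\p_\Lambda^*$, restriction factors as $Y(\p_\Lambda)\to\Bbbk[\overline\Sec]\hookrightarrow\Bbbk[\Sec]$. Hence the first arrow is bijective too.
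\end{proof}

\subsection{The transcendence degree.}\label{Index}
Let $w_\pi$ and $w_{\pi'}$ be the longest elements of the Weyl groups of $\pi$ and $\pi'$. Put ${\bf j}=-w_\pi$ on $\pi$ and ${\bf i}=-w_{\pi'}$ on $\pi'$. For $\alpha\notin\pi'$ put ${\bf i}(\alpha)={\bf j}({\bf ij})^h(\alpha)$, where $h\ge0$ is minimal such that this root is not in $\pi'$. By \cite[3.2]{FJ1} and \cite[2.5]{FJ3},
\begin{equation}\label{orbits}
d(\p)=\text{the number of orbits of the permutation ${\bf ij}$ of $\pi$.}
\end{equation}

\section{Notation.}

\subsection{Flags.}\label{Flags}
Let $V$ be the natural module of $\g$, with its invariant form $B=(\,,\,)$. Put $\ep=1$ if $B$ is symmetric and $\ep=-1$ if it is alternating. Then $\p$ is the stabilizer of a flag of isotropic subspaces. Deleting $\alpha_h$ from $\pi$ contributes a subspace of dimension $h$. The exception is in type ${\rm D}_n$, where $\alpha_{n-1}$ and $\alpha_n$ each contribute a subspace of dimension $n$. Deleting both amounts to stabilizing a subspace of dimension $n-1$, and hence the two maximal isotropic subspaces which contain it.

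Let $L$ be the last member of the flag. Then $\m$ maps each member into the preceding one, the first member to $0$, and $L^\perp$ into $L$.

\subsection{Four families.}
All our flags begin with $F_0\subset\dots\subset F_\ell$, where $\dim F_i=s+2i$. We set
\[
r=s+2\ell,\qquad m=\dim V-2r,\qquad p=[(s-1)/2].
\]
The cases of the theorem fall into four families. In the first three, $L=F_\ell$.
\begin{enumerate}
\item[(I)] $\ep=1$, $s$ is odd, $\ell\ge1$ and $m\ne2$. This contains (1a), and (1b) when $s+2\ell\neq n-1$.
\item[(II)] $\ep=1$ and $s$ is even. Either $\ell=1$ and $m\ge1$, which contains (1c), (1d) and (2c), or $\ell=0$, $m=2$ and $s\ge4$, which contains (2b).
\item[(III)] $\ep=-1$ and $\ell\ge1$. This is (1e).
\item[(IV)] The type is ${\rm D}_n$, $s$ is odd, $\ell\ge0$, and $L$ is one further member, of dimension $r+2k+1$. Either $n$ is odd and $\dim L=n-1$, which is (3), or $n$ is even, $\dim L=n$ and $k\le1$. Here $k=0$ is (2a), and $k=1$ is the rest of (1b), with $\ell$ lowered by one.
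\end{enumerate}

\subsection{}\label{Count}
\begin{lm}
We have $d(\p)=n-p-1$ in family {\rm(I)} of type {\rm D}, $d(\p)=n-p-k$ in family {\rm(IV)}, and $d(\p)=n-p$ otherwise.
\end{lm}

\begin{proof}
We apply \eqref{orbits}. The component ${\rm A}_{s-1}$ of $\pi'$ gives $p$ transpositions of ${\bf ij}$, and the component ${\rm A}_{2k}$ in (IV) gives $k$ more. All other simple roots are fixed, except perhaps $\alpha_{n-1}$ and $\alpha_n$ in families (I) and (II) of type D.

If both of these lie in $\pi'$, then ${\bf j}$ exchanges them exactly when $n$ is odd, and ${\bf i}$ does so exactly when $n-r$ is odd. So ${\bf ij}$ exchanges them in (I) and fixes them in (II). If neither lies in $\pi'$, we are in (II) and ${\bf ij}$ fixes them. If just one does, we are in (I) with $r=n$ odd. Then ${\bf i}$ fixes them and ${\bf j}$ exchanges them.
\end{proof}

\section{Some semi-invariants.}\label{Semi}

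For $X\in\g$ put
\[
\omega(v,v')=(Xv,v'),\qquad q(v,v')=(Xv,Xv').
\]
If $\ep=1$, then $\omega$ is alternating and $q$ is symmetric. If $\ep=-1$ it is the other way round. A subscript $E$ denotes restriction to a subspace $E$. Determinants and Pfaffians are taken in fixed bases, and $t$ is an indeterminate.

The functions of $X$ below are built from $B$ and $P$-stable subspaces, so they are eigenvectors of $P$. We only have to check that they do not change when $X$ is replaced by $X+Z$ with $Z\in\m$.

\subsection{The last block.}\label{Last}
Since $ZL^\perp\subset L$, the form $\omega_{L^\perp}$ does not change. So for every $P$-stable subspace $E\subset L^\perp$, the coefficients of $\det(B+t\omega)_E$ are semi-invariants. In particular so is $\det\omega_E$, and so is $\Pf\omega_E$ if $\ep=1$ and $\dim E$ is even.

\subsection{The other blocks.}\label{Border}
Let $A\subset C$ be consecutive members of the flag, where we allow $(A,C)=(0,F_0)$. Define a bilinear form on the external direct sum $C\oplus A$ by
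\[
\psi_t\bigl((v,x),(v',x')\bigr)=(Xv+x,\,Xv'+x')+t\,\omega(v,v').
\]
As $ZC\subset A$, adding $Z$ to $X$ transforms $\psi_t$ by the automorphism $(v,x)\mapsto(v,x+Zv)$, which has determinant one. So the coefficients of $G_{A,C}(t):=\det\psi_t$ are semi-invariants. So is $\Pf\psi_0$ if $\ep=-1$ and $\dim C/A$ is even. For $A=0$ we obtain the coefficients of $\det(\omega+tq)_{F_0}$, and also $\Pf q_{F_0}$ if $\ep=-1$ and $s$ is even.

Suppose that $C=W\oplus W'$, with $\omega(W,A)=0$ and $\dim W'=\dim A$. Let $\delta$ be the determinant of $\omega$ on $W'\times A$. Expanding along the rows and columns of $A$ gives, in a basis adapted to this decomposition,
\begin{equation}\label{block}
G_{A,C}(t)=\pm\delta^2\det(q+t\omega)_W.
\end{equation}

\subsection{Members of odd dimension.}\label{Kernel}
Let $\ep=1$, and let $A$ be a member of odd dimension, with basis $(e_h)$. Put
\[
\kappa_A=\sum_h(-1)^h\Pf(\omega_A^{(h)})\,e_h,
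\]
where $\omega_A^{(h)}$ is the matrix of $\omega_A$ without its $h$-th row and column. This vector lies in the kernel of $\omega_A$, that is, $X\kappa_A\in A^\perp$. It is $P$-equivariant up to a character, and it depends only on $\omega_A$.

If $A\subset C$ are equal or consecutive members of odd dimension, then $q(\kappa_A,\kappa_C)$ is a semi-invariant. Indeed $X\kappa_A$ and $X\kappa_C$ lie in $A^\perp$, while $Z\kappa_A$ and $Z\kappa_C$ lie in $A$.

\subsection{A corrected Casimir function.}\label{Casimir}
In family (II), let $(A,C)$ be $(F_0,F_1)$ if $\ell=1$ and $(0,F_0)$ if $\ell=0$. Let $E$ be $A$ or $C$. When $\omega_E$ is nondegenerate, define $J_E:V\to E$ by the condition $XJ_Ev-v\in E^\perp$. Then $J_EX$ is the identity on $E$, and $J_E\in\g$ because $(v,J_Ev')=\omega(J_Ev,J_Ev')$. Moreover $J_E$ depends only on $\omega_E$, and $\Pf(\omega_E)J_E$ is polynomial in $X$, by the Pfaffian formula for the inverse of an alternating matrix. (For $A=0$ we have $J_A=0$ and $\Pf\omega_A=1$.) Put
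\[
\Phi=\tr\bigl(X^2-2J_CX^3+2J_AX^2J_CX^2\bigr),\qquad g=\Pf(\omega_A)\Pf(\omega_C)\,\Phi .
\]
Thus $g$ is a polynomial.

\begin{lm}
Let $Z\in\g$ satisfy $ZA=0$ and $ZC^\perp\subset C$. The derivative of $\Phi$ in the direction $Z$ is
\begin{equation}\label{deriv}
\partial_Z\Phi=-4\tr\bigl((1-J_AX)ZJ_CX^2\bigr).
\end{equation}
Consequently $g$ is a semi-invariant.
\end{lm}

\begin{proof}
Adding a multiple of $Z$ to $X$ does not change $\omega_C$, $J_A$ or $J_C$. We have $ZJ_A=0$, and so $J_AZ=0$ by taking adjoints. Taking adjoints also shows that the trace of a product of an even number of elements of $\g$ is unchanged when their order is reversed. Hence
\begin{align*}
\partial_Z\tr X^2&=2\tr(ZX),\\
\partial_Z\tr(J_CX^3)&=\tr(ZXJ_CX)+2\tr(ZJ_CX^2),\\
\partial_Z\tr(J_AX^2J_CX^2)&=2\tr(J_AXZJ_CX^2).
\end{align*}
The operator $X-XJ_CX$ kills $C$ and has image in $C^\perp$. So $Z(X-XJ_CX)$ has square zero, and therefore trace zero. This gives \eqref{deriv}.

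If $Z\in\m$, then $ZJ_C$ has image in $A$, which is killed by $1-J_AX$. So $\partial_Z\Phi=0$.
\end{proof}

\subsection{A quotient.}\label{Quot}
\begin{lm}
In family {\rm(IV)} with $n$ even and $k=1$, the quotient $G_{F_\ell,L}(0)/\Pf\omega_L$ is a polynomial, hence a semi-invariant.
\end{lm}

\begin{proof}
If $\Pf\omega_L=0$, the kernel $K$ of $\omega_L$ has dimension at least two, and $XK\subset L^\perp=L$. Then $K\oplus F_\ell$ is totally isotropic for $\psi_0$. Its dimension is at least $r+2$, in a space of dimension $2r+3$, so $\det\psi_0=0$. Finally $\Pf\omega_L$ is irreducible, since $X\mapsto\omega_L$ maps $\g$ linearly onto the alternating forms on $L$.
\end{proof}

\section{Construction of the sections.}

In each family we define an affine subspace $\Sec\subset\g$ by giving its general element $X$ in terms of $d(\p)$ coordinates. Let $R\subset\Bbbk[\Sec]$ be the algebra generated by the restrictions of the semi-invariants of Sect.~\ref{Semi}. By Lemma \ref{Crit}, the theorem follows once we show that \emph{$R$ contains every coordinate}. Below, each symbol $\pm$ is a sign which does not depend on the coordinates.

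\subsection{A basis.}
By a \emph{pair} $x,x^*$ we mean isotropic vectors with $(x,x^*)=1$. Different pairs are always taken orthogonal to one another. Choose pairs
\[
u_j,u_j^*\quad(-p\le j\le\ell),\qquad w_j,w_j^*\quad(-p\le j<\ell),
\]
and one more pair $z,z^*$ if $s$ is even, so that $F_i$ is spanned by the $u_j$ with $j\le i$, the $w_j$ with $j<i$, and $z$ if present. Let $M$ be the orthogonal complement of these pairs. Then $\dim M=m$ and $F_\ell^\perp=F_\ell\oplus M$. We also write $x_0=u_\ell$ and $x_0^*=u_\ell^*$.

For $x,y\in V$ define $x\wedge y\in\g$ by
\[
(x\wedge y)(v)=(v,x)\,y-\ep\,(v,y)\,x .
\]

\subsection{The common part.}\label{Common}
Take $p+2\ell$ coordinates $a_j$ $(-p\le j<\ell)$ and $b_j$ $(0<j\le\ell)$. Put $\bar w_j=w_j$ if $\ep=1$ and $\bar w_j=\frac12u_j^*$ if $\ep=-1$. Put
\[
u_{-p}^-=0,\qquad u_j^-=u_{j-1}\quad(-p<j\le0),\qquad u_j^-=b_jw_{j-1}\quad(0<j\le\ell),
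\]
and
\[
X_0=\sum_{j=-p}^{\ell-1}u_j^*\wedge(w_j^*+a_j\bar w_j)+\sum_{j=-p}^{\ell}u_j^*\wedge u_j^- .
\]
This operator kills $M$ and $z$, and sends $u_\ell$ to $u_\ell^-$. For $j<\ell$,
\begin{equation}\label{action}
X_0w_j=-\ep\,u_j^*,\qquad
X_0u_j=\begin{cases}w_j^*+a_jw_j+u_j^-&\text{if }\ep=1,\\ w_j^*+a_ju_j^*+u_j^-&\text{if }\ep=-1.\end{cases}
\end{equation}
We shall take $X=X_0+X'$, with a further term involving $z$ when $s$ is even. Here $X'$ is an element of $\g$ which kills the orthogonal complement of $\langle x_0,x_0^*\rangle\oplus M$.

\subsection{Two rules for determinants.}\label{Path}
Let $\phi$ be a bilinear form on a space with a given basis. A basis vector $y$ is a \emph{leaf} if it pairs nontrivially with just one basis vector $x$, and $x\neq y$. Deleting $x$ and $y$ then divides the determinant by $-\phi(x,y)\phi(y,x)$, and the Pfaffian of an alternating form by $\pm\phi(x,y)$. We shall always have $Xw_j=-\ep u_j^*$. So $w_j$ is a leaf attached to $u_j$, both for $\omega$ and for $B+t\omega$ on $F_\ell^\perp$.

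Now let $\phi_t=\alpha+t\beta$, where one of the forms $\alpha,\beta$ is symmetric and the other is alternating. A \emph{path} for $\phi_t$ is a sequence of distinct basis vectors $v_0,v_1',v_1,\dots,v_h',v_h$ such that the only nonzero values of $\alpha(\cdot,v_i')$ and $\beta(\cdot,v_i')$ on the basis are
\[
\alpha(v_i,v_i')=\pm1,\qquad\beta(v_{i-1},v_i')=\pm1 .
\]

\begin{lm}
Given a path, there is a vector $\xi(t)=v_0\pm tv_1\pm\dots\pm t^hv_h$ with the following property. Up to sign, $\det\phi_t$ is unchanged if the whole path is replaced by the single vector $\xi(t)$ in the rows, and by $\xi(-t)$ in the columns.
\end{lm}

\begin{proof}
Choose the signs successively so that $\phi_t(\xi(t),v_i')=0$ for all $i$. The transpose of $\phi_t$ is $\pm\phi_{-t}$, so $\phi_t(v_i',\xi(-t))=0$ as well. Replace $v_0$ by $\xi(t)$ in the rows and by $\xi(-t)$ in the columns. The columns $v_1',\dots,v_h'$ now vanish outside the rows $v_1,\dots,v_h$, where they form a triangular matrix with diagonal entries $\pm1$. The same holds with rows and columns exchanged. Expand along the columns $v_i'$ and then along the rows $v_i'$.
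\end{proof}

To compute the new diagonal entry, note that
\[
\gamma(\xi(t),\xi(-t))=\sum_i\pm\gamma(v_i,v_i)\,t^{2i}
\]
if $\gamma$ is symmetric and diagonal on the $v_i$, and that
\[
\gamma(\xi(t),\xi(-t))=\sum_i\pm2\gamma(v_i,v_{i+1})\,t^{2i+1}
\]
if $\gamma$ is alternating and pairs only consecutive $v_i$.

\subsection{The common part in the orthogonal case.}\label{Head}

\begin{prop}
Let $\ep=1$, let $s$ be odd, and let $X=X_0+X'$. Whatever $X'$ is, $R$ contains all the $a_j$, all the $b_j$, and $(X'x_0,X'x_0)$.
\end{prop}

\begin{proof}
By \eqref{action}, the nonzero values of $\omega$ and $q$ on the basis of $F_\ell$ are, up to symmetry,
\begin{equation}\label{values}
\begin{gathered}
\omega(u_j,w_j)=1,\quad q(u_j,u_j)=2a_j\quad(j<\ell),\qquad q(u_\ell,u_\ell)=(X'x_0,X'x_0),\\
q(u_j,w_{j-1})=-1\quad(j\le0),\qquad q(u_j,u_{j-1})=b_j\quad(j>0).
\end{gathered}
\end{equation}
So $\kappa_{F_i}=\pm u_i$. By \ref{Kernel}, $R$ contains $q(u_i,u_i)$ for $0\le i\le\ell$, and all the $b_i$. The sequence $u_0,w_{-1},u_{-1},\dots,w_{-p},u_{-p}$ is a path for $\omega+tq$ on $F_0$. Hence $\det(\omega+tq)_{F_0}=\pm H(t)$, where
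\begin{equation}\label{H}
H(t)=\sum_{i=0}^p\pm q(u_{-i},u_{-i})\,t^{2i+1}.
\end{equation}
This gives the $a_j$ with $j<0$.
\end{proof}

\section{An example.}

Take $\g$ of type ${\rm B}_4$ and $\p=\p_{2,1}$, the smallest instance of (1c). Here $F_0=\langle z,u_0\rangle$ and $F_1=\langle z,u_0,w_0,u_1\rangle$, and $M$ is spanned by a vector $z_0$ with $(z_0,z_0)=1$. The section of Sect.~\ref{Even} is
\[
X=u_0^*\wedge(w_0^*+a_0w_0)+b_1\,u_1^*\wedge w_0+z^*\wedge(z_0+\lambda_0u_0^*+\lambda_1u_1^*).
\]
The semi-invariants $\Pf\omega_{F_0}$, $\Pf\omega_{F_1}$, $\det q_{F_0}$ and $g$ have degrees $1,2,4,5$. They restrict to $\pm\lambda_0$, $\pm\lambda_1$, $2a_0$ and $\pm4b_1$. Since $d(\p)=4$, they generate $Sy(\p)$ freely.

\section{Family (I) for type B or D.}\label{Odd}

Write $m=2k$ or $m=2k+1$. Choose a basis of $M$ made of pairs $x_i,x_i^*$ $(1\le i\le k)$ and, if $m$ is odd, a vector $z_1$ orthogonal to them with $(z_1,z_1)=1$. Take $X=X_0+X'$ with
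\begin{equation}\label{tail}
X'=\sum_{i=0}^{k-1}x_i^*\wedge(x_{i+1}+c_ix_{i+1}^*)+c_k\,x_k^*\wedge z_1 .
\end{equation}
All terms involving $z_1$ or $c_k$ are to be omitted when $m$ is even. There are $p+2\ell+k=n-p-1$ coordinates in type D, and one more in type B. This is $d(\p)$ by Lemma \ref{Count}. By Proposition \ref{Head}, it remains to find the $c_i$.

Consider $B+t\omega$ on $F_\ell^\perp$. Deleting the leaves $w_j$ leaves the space $\Bbbk x_0\oplus M$. On it the nonzero values of $\omega$ are
\[
\omega(x_i,x_{i+1}^*)=1,\qquad\omega(x_i,x_{i+1})=c_i,\qquad\omega(x_k,z_1)=c_k .
\]
So $x_0,x_1^*,x_1,\dots,x_k^*,x_k$ is a path. Lemma \ref{Path} reduces the matrix to
\[
\begin{pmatrix}T(t)&\pm c_kt^{k+1}\\ \pm c_kt^{k+1}&1\end{pmatrix},\qquad T(t)=\sum_{i<k}\pm2c_it^{2i+2}.
\]
Therefore
\[
\det(B+t\omega)_{F_\ell^\perp}=\pm t^{r-1}\bigl(T(t)\pm c_k^2t^{2k+2}\bigr),
\]
and $c_i\in R$ for $i<k$. If $m$ is odd, then $\dim F_\ell^\perp=r+2k+1$ is even and the top coefficient is $\det\omega_{F_\ell^\perp}$. So $\Pf\omega_{F_\ell^\perp}=\pm c_k$, and $c_k\in R$. This proves the theorem for family (I).

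\section{Family (II) for type B or D.}\label{Even}

\subsection{The section.}
Write $M$ as an orthogonal sum $\Bbbk z_0\oplus M^\circ$ with $(z_0,z_0)=1$. Define $X'$ by \eqref{tail}, with $M^\circ$ in place of $M$. It involves $n-r$ coordinates $c_i$. Take
\[
X=X_0+X'+z^*\wedge\zeta,\qquad
\zeta=\begin{cases}z_0+\lambda_0u_0^*+\lambda_1u_1^*&\text{if }\ell=1,\\ z_0+\lambda_0u_0^*+b\,w_{-1}&\text{if }\ell=0.\end{cases}
\]
In both cases there are $n-p=d(\p)$ coordinates. When $\ell=1$ we write $b=b_1$.

The new term sends $z$ to $\zeta$, $u_i$ to $-\lambda_iz^*$ for $0\le i\le\ell$, and $z_0$ to $-z^*$. It kills $M^\circ$ and the other basis vectors of $F_\ell$. So the values \eqref{values} are unchanged. The new values of $\omega$ on $F_\ell^\perp$ and of $q$ on $F_0$ are
\[
\omega(z,u_i)=\lambda_i,\quad\omega(z,z_0)=1,\quad q(z,z)=1,\quad\text{and, if }\ell=0,\quad q(z,u_{-1})=b .
\]

\subsection{The determinants.}
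Deleting leaves gives $\Pf\omega_{F_i}=\pm\lambda_i$, so $\lambda_i\in R$. For $B+t\omega$ on $F_\ell^\perp$, the leaves and the path of Sect.~\ref{Odd} leave the following matrix, indexed by $\xi,z_1,z,z_0$:
\[
\begin{pmatrix}T(t)&\pm c_kt^{k+1}&-t\lambda_\ell&0\\ \pm c_kt^{k+1}&1&0&0\\ t\lambda_\ell&0&0&t\\0&0&-t&1\end{pmatrix}.
\]
Hence $\det(B+t\omega)_{F_\ell^\perp}=\pm t^{r}\bigl(\lambda_\ell^2+T(t)\pm c_k^2t^{2k+2}\bigr)$. As in Sect.~\ref{Odd}, all the $c_i$ lie in $R$, with $c_k=\pm\Pf\omega_{F_\ell^\perp}$ when it is present.

For $\omega+tq$ on $F_0$, the path of \ref{Head} leaves a matrix of size two. Its diagonal entries are $H(t)$, given by \eqref{H}, and $t$. Its other entries are $\pm\lambda_0$ if $\ell=1$, and $\pm\lambda_0\pm bt^2$ if $\ell=0$. So if $\ell=1$, all the $a_j$ lie in $R$. If $\ell=0$, they do as soon as $b$ does.

\subsection{The coordinate $b$.}
We use $g$, with the notation of \ref{Casimir}, on the open set where the $\lambda_i$ are nonzero. If $x\in A^\perp$ and $w\in C$, then $Z=x\wedge w$ satisfies the hypotheses of Lemma \ref{Casimir}, and it acts on $C$ by $v\mapsto(v,x)w$. So \eqref{deriv} becomes
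\begin{equation}\label{rankone}
\partial_{x\wedge w}\Phi=-4\,(J_CX^2\tilde w,x)=-4\,q(\tilde w,J_Cx),\qquad\tilde w=w-J_AXw .
\end{equation}

Let $\ell=1$. Then $b$ is the coefficient of $u_1^*\wedge w_0$. Put $v=z+\lambda_0w_0$, so that $Xv=z_0+\lambda_1u_1^*$ and $q(v,v)=1$. We have $J_Au_0^*=z/\lambda_0$, hence $\tilde w_0=v/\lambda_0$, and $J_Cu_1^*=v/\lambda_1$. By \eqref{rankone}, $\partial\Phi/\partial b=-4/(\lambda_0\lambda_1)$. Thus $g$ restricts to $\pm4b$ plus a polynomial in the other coordinates. These lie in $R$, so $b\in R$.

Let $\ell=0$. Then $b$ is the coefficient of $z^*\wedge w_{-1}$. We have $J_Cz^*=-u_0/\lambda_0$ and $q(w_{-1},u_0)=-1$, so $\partial\Phi/\partial b=-4/\lambda_0$. Likewise $a_j$ is the coefficient of $u_j^*\wedge w_j$. We have $J_Cu_j^*=-w_j$ and $q(w_j,w_j)=0$, so $\partial\Phi/\partial a_j=0$. Thus $g$ restricts to $\pm4b$ plus a polynomial in $\lambda_0$ and the $c_i$, and again $b\in R$. This proves the theorem for family (II).

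\section{Family (III) for type C.}

\subsection{The section.}
Write $m=2k$, and choose pairs $x_i,x_i^*$ $(1\le i\le k)$ spanning $M$. Take
\[
X=X_0+\sum_{i=0}^{k-1}x_i^*\wedge x_{i+1}+\frac12\sum_{i=0}^kc_i\,x_i^*\wedge x_i^*+\Bigl(\frac12\,z^*\wedge z^*+\lambda\,u_{-p}^*\wedge z\Bigr).
\]
All terms involving $z$ or $\lambda$ are to be omitted when $s$ is odd. There are $n-p=d(\p)$ coordinates. The nonzero values of $\omega$ on $F_\ell^\perp$ are
\[
\omega(u_j,w_j)=\omega(z,z)=-1,\quad\omega(u_j,u_j)=-a_j,\quad\omega(x_i,x_{i+1}^*)=1,\quad\omega(x_i,x_i)=-c_i,
\]
where $j<\ell$. Those of $q$ on $F_0$ are
\[
q(u_j,w_{j-1})=1,\qquad q(u_j,u_{j-1})=a_{j-1},\qquad q(u_{-p},z)=\lambda .
\]

\subsection{The determinants.}
Deleting leaves gives $\det\omega_{F_i}=\pm a_i$ for $0\le i<\ell$. The leaves and the path $x_0,x_1^*,x_1,\dots,x_k^*,x_k$ give
\[
\det(B+t\omega)_{F_\ell^\perp}=t^{r-1}\sum_{i=0}^k\pm c_it^{2i+1}.
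\]
The path $u_0,w_{-1},u_{-1},\dots,w_{-p},u_{-p}$ has $\xi(t)=\sum_it^iu_{-i}$. For $i\ge1$, the forms $\omega$ and $tq$ contribute $-(-1)^ia_{-i}t^{2i}$ and $2(-1)^ia_{-i}t^{2i}$ to the new diagonal entry. So
\[
\pm\det(\omega+tq)_{F_0}=-a_0+\sum_{i=1}^p(-1)^ia_{-i}t^{2i}\pm\lambda^2t^{2p+2}.
\]
When $s=2p+2$, the top coefficient shows that $\Pf q_{F_0}=\pm\lambda$. Hence $R$ contains all the $a_j$, all the $c_i$, and $\lambda$.

Finally let $(A,C)=(F_{i-1},F_i)$ with $1\le i\le\ell$, and put $v=u_{i-1}-a_{i-1}w_{i-1}$. By \eqref{action}, $Xv\in w_{i-1}^*+A$ and $Xu_i\in A^\perp$. So $W=\langle v,u_i\rangle$ satisfies $\omega(W,A)=0$, and $q(u_i,v)=b_i$. Let $W'$ be spanned by the basis vectors of $C$ other than $u_{i-1}$ and $u_i$. Then $\delta=\pm1$, and \eqref{block} gives $\det\psi_0=\pm b_i^2$. So $\Pf\psi_0=\pm b_i$ and $b_i\in R$. This proves the theorem for family (III).

\section{Family (IV) for type D.}

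\subsection{The section.}
Choose a basis of $M$ made of pairs $x_i,x_i^*$ $(1\le i\le k)$, pairs $y_i,y_i^*$ $(0\le i\le k)$ and, if $n$ is odd, a pair $e,e^*$, so that $L$ is spanned by $F_\ell$, the $x_i$ and the $y_i$. Put $\nu=\min(k,1)$. Take $X=X_0+X'$ with
\[
X'=\sum_{i\ne\nu}x_i^*\wedge(y_i^*+c_iy_i)+y_1^*\wedge y_0+\sum_{0<i<k}x_i^*\wedge x_{i+1}+\lambda\,x_\nu^*\wedge y_\nu^*+\theta,
\]
where $y_1^*\wedge y_0$ is omitted if $k=0$, and
\[
\theta=\begin{cases}c_\nu\,x_\nu^*\wedge y_\nu&\text{if $n$ is even},\\
x_\nu^*\wedge(e^*+c_\nu e)+\mu\,y_\nu^*\wedge e&\text{if $n$ is odd}.\end{cases}
\]
There are $n-p-k=d(\p)$ coordinates. We put $\mu=0$ when $n$ is even.

\subsection{The Pfaffians.}
By Proposition \ref{Head}, $R$ contains the $a_j$, the $b_j$ and $(X'x_0,X'x_0)$. The $w_j$, the $y_i$ with $i\ne\nu$, and $e$ are leaves for $\omega$ on $L^\perp$. Deleting them gives
\[
\Pf\omega_L=\pm\lambda,\qquad\text{and}\qquad\Pf\omega_{L^\perp}=\pm\mu\quad\text{if $n$ is odd}.
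\]
So $\lambda,\mu\in R$. Next, $(X'x_0,X'x_0)=2c_0$ unless $n$ is even and $k=0$. In that case $\p$ is also the stabilizer of the flag ending with $L'=F_\ell\oplus\Bbbk y_0^*$, by \ref{Flags}. So \ref{Last} applies to $L'$, and $\Pf\omega_{L'}=\pm c_0$. Thus $c_0\in R$ in all cases, and we are done if $k=0$.

\subsection{The remaining coordinates.}
Let $k\ge1$. We apply \eqref{block} to $F_\ell\subset L$, with $W=\langle x_0,\dots,x_k,y_1,\dots,y_k\rangle$ and $W'$ spanned by the other basis vectors of $L$. Here $\delta=\pm1$. The nonzero values of $\omega$ and $q$ on $W$ are
\begin{gather*}
\omega(x_1,y_1)=\lambda,\qquad q(x_1,y_1)=\mu,\qquad q(x_0,y_1)=1,\\
\omega(x_i,y_i)=1,\qquad q(x_{i-1},y_i)=-1\qquad(i\ge2),
\end{gather*}
and $q(x_i,x_i)=2c_i$, except that $q(x_1,x_1)=2\lambda c_1$ if $n$ is even. So $x_k,y_k,x_{k-1},\dots,y_2,x_1$ is a path for $q+t\omega$. It leaves the following matrix, indexed by $\xi,y_1,x_0$:
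\[
\begin{pmatrix}U(t)&\pm t^{k-1}(\mu+t\lambda)&0\\ \pm t^{k-1}(\mu-t\lambda)&0&1\\0&1&2c_0\end{pmatrix},\qquad
U(t)=\sum_{i=1}^k\pm q(x_i,x_i)\,t^{2k-2i}.
\]
Therefore
\[
G_{F_\ell,L}(t)=\pm U(t)\pm2c_0t^{2k-2}(\mu^2-t^2\lambda^2).
\]
If $n$ is odd, this shows that $c_1,\dots,c_k\in R$. If $n$ is even, then $k=1$ and $G_{F_\ell,L}(0)=\pm2\lambda c_1$, so the semi-invariant of Lemma \ref{Quot} restricts to $\pm2c_1$. This settles family (IV) and completes the proof of Theorem \ref{Main}.\qed

\end{document}
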